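\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent\textit{Proof}: }
\newcommand{\remark}{\noindent\textbf{Remark}: }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{U-Bounds, Isoperimetry and Lipschitz Images\\ of Gaussian Measures.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We are concerned with the origin of coercive inequalities of Gaussian type for a probability measure $\mu$ on $\R^n$. The best known of them is the Log-Sobolev inequality
\begin{equation}\tag{LS}
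\mu\Big(f^2\log\frac{f^2}{\mu f^2}\Big)\le c\,\mu|\nabla f|^2 .
\end{equation}
A stronger one is the Gaussian isoperimetric inequality
\begin{equation}\tag{GI}
\mu^+(E)\ge\kappa\, I(\mu(E)),\qquad \kappa>0 .
\end{equation}
Here $\mu^+$ is the Minkowski boundary measure, $\Phi$ is the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. The simplest possible reason for either inequality is that $\mu$ is the image of a Gaussian measure under a Lipschitz map. Such a measure inherits at once every Gaussian inequality which bounds a function in terms of the length of its gradient. We determine when the map exists.

On the line the answer is classical: (GI) holds exactly when the monotone map from the Gaussian measure to $\mu$ is Lipschitz (cf.\ \cite{BH}). In higher dimensions the known constructions start from convexity. Caffarelli \cite{Ca} treated uniformly log-concave measures by optimal transport, and Kim and Milman \cite{KM} did so by the heat flow. Later work reached perturbations of these measures which are Lipschitz or obey Hessian bounds \cite{CFJ,Ne,FMS,BP}. Mikulincer and Shenfeld \cite{MS} proposed to take an infinite dimensional Gaussian space as the source, and we adopt their setting. As far as we know, no necessary and sufficient condition was available for $n\ge2$. Nor was it known whether a bounded measurable perturbation of the Gaussian measure is a Lipschitz image, although (LS) survives such perturbations \cite{HS}.

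Coercive inequalities themselves do not need convexity. Hebisch and Zegarli\'nski \cite{HZ} derived them from U-bounds, of which the basic one reads
$$
\int|f|\,\rho\,d\mu\le C\int|\nabla f|\,d\mu+D\int|f|\,d\mu
$$
with a weight $\rho$ growing at infinity. Their method applies to potentials with deep wells and rough perturbations, and also on the Heisenberg group. It was extended to isoperimetry in \cite{IKZ}, and to further groups in \cite{CFZ,BZ}.

We prove that in Euclidean space the two approaches reach the same measures. Let $d\mu=e^{-U}dx$, and assume only that, up to a bounded measurable term, the gradient of $U$ is at most $e^{A(1+|x|^2)}$. Then \emph{the U-bound, the inequality (GI), and the existence of a Lipschitz map from Gaussian space onto $\mu$ are equivalent} (Theorem \ref{main}). This covers all polynomial potentials and their bounded perturbations. If $U$ is semiconvex, or its gradient grows at most linearly, then \emph{(LS) alone is equivalent to the existence of the map} (Theorem \ref{LS}). In the semiconvex case this continues the work of Bakry and Ledoux \cite{BL}, who passed from (LS) to (GI).

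The hypotheses are sharp. The exponent $A|x|^2$ cannot be replaced by any function of faster growth, already in the plane. The source cannot in general be finite dimensional. On the Heisenberg group $H_1$ the conclusion fails, both for the measures of \cite{HZ} and for the heat kernel measure. Like the results of \cite{HZ}, ours are qualitative: the Lipschitz constant depends on $\mu$ and $n$, whereas most of the transport results quoted above are dimension free.

In Section 2 we state the main theorem and turn the U-bound into an isoperimetric inequality on a graph of cubes. In Section 3 we obtain from it a sparse system of paths with controlled congestion, using the duality between flows and cuts in the spirit of \cite{LR}. The map is built in Section 4. One group of Gaussian variables selects a path, and the distance travelled along it vanishes whenever the selection is about to change. A second group then distributes the mass inside the last cube. This step adapts Kaufman's map of a cube onto a square \cite{Ka}. It replaces the equation of prescribed Jacobian, which for rough densities may have no bi-Lipschitz solution \cite{BK,McM}. Section 5 deals with (LS). Section 6 and the Appendix contain the counterexamples.

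\section{U-Bounds.}

Let $\gamma$ be the standard Gaussian product measure on $\Omega=\R^{\mathbb N}$, and $\gamma_N$ the one on $\R^N$. A Borel map $T$ from $\Omega$ to a metric space is called $L$-Lipschitz if
$$
d(T(\omega+h),T(\omega))\le L\|h\|_{\ell^2},\qquad \omega\in\Omega,\ h\in\ell^2 .
$$
The law of such a map under $\gamma$ is called a \emph{Lipschitz image of $\gamma$}.

\begin{theorem}\label{main}
Let $d\mu=e^{-U}dx$ be a probability measure on $\R^n$. Suppose that $U=W+V$, where $V$ is bounded and measurable, $W$ is locally Lipschitz, and for some $A>0$
\begin{equation}\tag{R}
|\nabla W(x)|\le e^{A(1+|x|^2)} .
\end{equation}
Put $\rho=1+|x|+\sqrt{U_+}$. The following are equivalent.
\begin{itemize}
\item[(a)] There are $C,D\in(0,\infty)$ such that for all bounded Lipschitz $f$
\begin{equation}\label{U}
\int|f|\,\rho\,d\mu\le C\int|\nabla f|\,d\mu+D\int|f|\,d\mu .
\end{equation}
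\item[(b)] $\mu$ satisfies {\rm (GI)} for some $\kappa>0$.
\item[(c)] $\mu$ is a Lipschitz image of $\gamma$.
\end{itemize}
\end{theorem}

\remark The map we construct is Lipschitz even for the supremum norm on $\Omega$.

\medskip
In Sections 2--5 the letters $c,C$ denote positive constants which depend only on $\mu$ and may change from line to line. We put
$$
J(a)=a\sqrt{1+\log(1/a)},\qquad 0\le a\le1 .
$$
This function is increasing. Moreover $I\le CJ$ on $[0,1]$ and $J\le CI$ on $[0,\frac12]$.

\begin{lemma}\label{exp}
Each of (a) and (b) implies that $\mu\,e^{\delta\rho^2}<\infty$ for some $\delta>0$.
\end{lemma}

\proof We first show that $\mu\,e^{\eps|x|^2}<\infty$ for some $\eps>0$. Under (b), the function $\Phi^{-1}(\mu\{|x|>t\})$ decreases at rate at least $\kappa$, which is enough.

Under (a), the choice $f=1$ gives $\mu\rho<\infty$. Now take $f=\exp(\eps\min(|x|,R)^2)$ with $4C\eps=1$. Since $|\nabla f|\le2\eps\rho f$, we get $\mu(f\rho)\le2D\mu f$. Hence half of $\mu f$ comes from the set $\{\rho\le4D\}$, and $\mu f\le2e^{16\eps D^2}$. Let $R\to\infty$.

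By the Cauchy--Schwarz inequality,
$$
\mu\,e^{U/2}=\int e^{-U/2}dx\le\big(\mu\,e^{\eps|x|^2}\big)^{1/2}\Big(\int e^{-\eps|x|^2}dx\Big)^{1/2}<\infty .
$$
The two bounds together give the claim. \qed

\noindent\textit{Proof of (c)$\Rightarrow$(b)$\Rightarrow$(a)}: Let $\mu$ be the law of an $L$-Lipschitz map $T$. The preimage of the $\eps$-neighbourhood of $E$ contains the $\eps/L$-neighbourhood of $T^{-1}E$ in the norm of $\ell^2$. So the isoperimetric inequality for $\gamma$ \cite{Bo} gives (GI) with $\kappa=1/L$.

Assume (b). By Lemma \ref{exp} and Jensen's inequality, for every Borel set $E$,
$$
\int_E\rho\,d\mu\le CJ(\mu(E))\le C\mu^+(E)+C\mu(E).
$$
Take $E=\{|f|>t\}$ and integrate in $t$. The co-area inequality $\int_0^\infty\mu^+\{|f|>t\}\,dt\le\mu|\nabla f|$ of \cite{BH} then gives (\ref{U}). \qed

The implication (a)$\Rightarrow$(c) occupies the rest of this section and the next two.

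\subsection{U-Bounds on a Graph of Cubes.}\label{cubes}

Let $\mathsf r:\R^n\to(0,1)$ have Lipschitz constant at most $1/(10\sqrt n)$. Let $\mathcal Q$ be the family of maximal half-open dyadic cubes $Q$ whose side $r_Q$ is at most $\inf_Q\mathsf r$. It is a locally finite partition of $\R^n$, and $r_Q\le\mathsf r\le3r_Q$ on $Q$. Hence the sides of two touching cubes differ by a factor of at most $2$.

Let $Q^*$ be the cube concentric with $Q$ of side $5r_Q$. It contains all cubes of $\mathcal Q$ touching $Q$. On $Q^*$ we have $r_Q/2\le\mathsf r\le3r_Q$, so the cubes $Q^*$ have bounded overlap.

Join touching cubes by an edge. This gives a connected graph of bounded degree. For an edge $e=\{Q,Q'\}$ put
$$
m_Q=\mu(Q),\qquad m_e=m_Q+m_{Q'},\qquad \ell_e=r_Q+r_{Q'},\qquad c_e=m_e/\ell_e .
$$
For $E\subset\mathcal Q$ let $\partial E$ be the set of edges with exactly one end in $E$, and let $c(\partial E)=\sum_{e\in\partial E}c_e$. If $E$ is finite or has finite complement, then
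\begin{equation}\label{test}
f_E(x)=\sup_{Q\in E}\big(1-4\dist(x,Q)/r_Q\big)_+
\end{equation}
is Lipschitz. It equals $1$ on the cubes of $E$ and vanishes on all cubes which do not touch one of them. On the remaining cubes $Q$ we have $|\nabla f_E|\le C/r_Q$.

Until the end of Section 4 we assume (R) and (a), and we take
$$
\mathsf r(x)=c\,e^{-(A+1)(1+|x|^2)}
$$
with $c$ small. Then the oscillation of $U$ on $Q^*$ is bounded uniformly in $Q$, so touching cubes have comparable masses. Also $|U|\le C/\mathsf r$. Put
$$
h_Q=\sqrt{1+\log(1/m_Q)} .
$$
On $Q$ we have $h_Q^2\le C+U+n\log(1/r_Q)\le C\rho^2$. Together with Lemma \ref{exp}, and with a smaller $\delta$, this gives
\begin{equation}\label{renyi}
r_Qh_Q\le C,\qquad \sum_Qm_Q\,e^{\delta h_Q^2}<\infty .
\end{equation}
Let $o$ be the cube containing the origin. The length $|\pi|$ of a path $\pi$ is the sum of the $\ell_e$ over its edges. A path of length $t$ starting at $o$ stays in a Euclidean ball of radius $C(1+t)$. Therefore
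\begin{equation}\label{count}
\text{the paths from $o$ of length at most $t$ use at most $e^{C(1+t^2)}$ edges in all.}
\end{equation}

\begin{lemma}\label{cut}
Let $S\subset\mathcal Q$ be finite with $o\in S$, and let $a=\sum_{Q\notin S}m_Q$. Then $J(a)\le C\,c(\partial S)$.
\end{lemma}

\proof For $Q\notin S$ we have $m_Q\le a$, and so $h_Q\ge J(a)/a$. Applying (\ref{U}) to $f_{\mathcal Q\setminus S}$ we get
$$
J(a)\le\sum_{Q\notin S}m_Qh_Q\le C_1c(\partial S)+C_1a .
$$
This proves the claim if $a\le a_0$, where $a_0>0$ is so small that $J(a_0)\ge2C_1a_0$.

Fix a finite connected set $S_0\ni o$ whose complement has mass less than $a_0$. If $a>a_0$, then $S$ does not contain $S_0$. So $\partial S$ contains one of the finitely many edges inside $S_0$, and $c(\partial S)\ge c\ge cJ(a)$. \qed

\section{From U-Bounds to Systems of Paths.}

We regard an edge $e$ as an interval of length $\ell_e$, and we parametrise paths by length. For $\eps>0$ and a path $\pi$ from $o$ to $Q$, the \emph{load} of $\pi$ on $e$ is
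$$
\Lambda_\pi(e)=\int_{\{s:\ \pi(s)\in e\}}h_Q\,e^{\eps h_Q(|\pi|-s)}\,ds .
$$
Thus the load grows exponentially as one goes back from $Q$ towards $o$.

\begin{proposition}\label{paths}
There are $\eps,C>0$, finite sets $\Pi_Q$ of paths from $o$ to $Q$, and weights $\sigma_\pi>0$, such that
\begin{equation}\label{P1}
\sum_{\pi\in\Pi_Q}\sigma_\pi=m_Q,\qquad |\pi|\le Ch_Q,\qquad \sigma_\pi\ge e^{-Ch_Q^2}\qquad(\pi\in\Pi_Q),
\end{equation}
and such that for every edge $e$
\begin{equation}\label{P2}
\sum_Q\sum_{\pi\in\Pi_Q}\sigma_\pi\Lambda_\pi(e)\le Cm_e .
\end{equation}
\end{proposition}

We begin with the dual statement.

\begin{lemma}\label{dual}
There are $\eps,C>0$ with the following property. For any numbers $y_e>0$ there are simple paths $\pi_Q$ from $o$ to $Q$, $Q\in\mathcal Q$, such that $|\pi_Q|\le Ch_Q$ and
$$
\sum_Qm_Q\sum_ey_e\Lambda_{\pi_Q}(e)\le C\sum_ey_em_e .
$$
\end{lemma}

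\proof We let a set $S_t$ of vertices grow from $S_0=\{o\}$. At time $t$ each edge $e\in\partial S_t$ is being crossed, starting from its end in $S_t$, with speed
$$
v_e(t)=\frac{\beta_t}{\beta_t+y_e},\qquad\text{where $\beta_t>0$ is defined by}\quad\sum_{e\in\partial S_t}c_ev_e(t)=\tfrac12c(\partial S_t).
$$
When an edge has been crossed completely, its other end joins the set.

The speeds are constant between arrivals and are less than $1$. By (\ref{count}) only finitely many vertices arrive in bounded time, so the process is defined for all $t\ge0$. Let $t_Q$ be the arrival time of $Q$, and let $\pi_Q$ be the path along which $Q$ was reached, ties being broken arbitrarily. Put $a(t)=\sum_{Q\notin S_t}m_Q$.

\emph{Step 1: two integral bounds.} The total distance covered on an edge $e$ is at most $\ell_e$. An edge which is in use after time $t$ has an end outside $S_t$. By Lemma \ref{cut} it follows that
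\begin{equation}\label{I1}
\int_t^\infty J(a(s))\,ds\le C\int_t^\infty\sum_{e\in\partial S_s}c_ev_e(s)\,ds\le C\sum_{e\not\subset S_t}m_e\le C_0\,a(t).
\end{equation}
Next, $y_ev_e=\beta_t(1-v_e)$, so that $\sum_{e\in\partial S_t}c_ey_ev_e=\frac12\beta_tc(\partial S_t)$. In the same way we obtain
\begin{equation}\label{I2}
\int_0^\infty\beta_tJ(a(t))\,dt\le C\sum_ey_em_e .
\end{equation}

\emph{Step 2: arrival times.} Fix $t$ and put $z=J(a(t))/a(t)\ge1$. Define $s_0=t$ and $s_{k+1}=s_k+3C_0(z^2+k)^{-1/2}$. We claim that
\begin{equation}\label{decay}
a(s_k)\le e^{-k}a(t).
\end{equation}
Suppose that this holds for $k$ but not for $k+1$. Then
$$
\int_{s_k}^{s_{k+1}}J(a(s))\,ds\ge(s_{k+1}-s_k)\,e^{-k-1}a(t)\sqrt{z^2+k+1}>C_0\,a(s_k),
$$
contrary to (\ref{I1}). So (\ref{decay}) holds, and in particular every vertex is reached.

For $Q\notin S_t$ let $K=K(Q)\ge1$ be the integer with $s_{K-1}<t_Q\le s_K$. Then
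\begin{equation}\label{time}
t_Q-t\le C\min\big(K/z,\sqrt K\big).
\end{equation}
Also $m_Q\le a(s_{K-1})\le e^{1-K}$, that is $K\le h_Q^2$. Taking $t=0$ we get $|\pi_Q|\le t_Q\le Ch_Q$.

\emph{Step 3: the load still to come.} Give each $Q\notin S_t$ the probability $m_Q/a(t)$, and write $\mathbf E$ for the corresponding expectation. By (\ref{decay}) we have $\mathbf Ee^{K/2}\le C$. Put $Y=(\delta h_Q^2-z^2)_+$. Since $e^{-z^2}\le a(t)$, (\ref{renyi}) gives $\mathbf Ee^Y\le C$. Now $h_Q\le C(z+\sqrt Y)$, so (\ref{time}) yields
$$
h_Q(t_Q-t)\le C(K+Y).
$$
Choose $\eps$ small, independently of $t$ and of the $y_e$. Then the Cauchy--Schwarz inequality gives $\mathbf E\,h_Qe^{\eps h_Q(t_Q-t)}\le Cz$. In other words,
\begin{equation}\label{future}
\sum_{Q:\ t_Q>t}m_Qh_Q\,e^{\eps h_Q(t_Q-t)}\le CJ(a(t)).
\end{equation}

\emph{Step 4: conclusion.} The path $\pi_Q$ is traversed during the time interval $[0,t_Q]$. At time $t$ its remaining length is at most $t_Q-t$, and on the current edge $y_ev_e\le\beta_t$. Hence
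$$
\sum_ey_e\Lambda_{\pi_Q}(e)\le\int_0^{t_Q}\beta_t\,h_Q\,e^{\eps h_Q(t_Q-t)}\,dt .
$$
Multiply by $m_Q$, sum over $Q$, and use (\ref{future}) and (\ref{I2}). \qed

\noindent\textit{Proof of Proposition \ref{paths}}: Let $\mathcal A_Q$ be the finite set of simple paths from $o$ to $Q$ of length at most $Ch_Q$, with $C$ as in Lemma \ref{dual}. Fix a finite set $\mathcal Q_0\subset\mathcal Q$, and consider the following finite game. The first player chooses $\pi_Q\in\mathcal A_Q$ for each $Q\in\mathcal Q_0$. The second chooses an edge $e$ occurring in one of these sets $\mathcal A_Q$, and receives $m_e^{-1}\sum_{Q\in\mathcal Q_0}m_Q\Lambda_{\pi_Q}(e)$.

Given a mixed strategy $(x_e)$ of the second player, apply Lemma \ref{dual} with $y_e=1+x_e/m_e$. Since $\sum_em_e<\infty$, the first player has a reply costing at most $C$. By the minimax theorem there are therefore probability vectors $p_Q$ on $\mathcal A_Q$ such that
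$$
\sum_{Q\in\mathcal Q_0}m_Q\sum_{\pi\in\mathcal A_Q}p_Q(\pi)\Lambda_\pi(e)\le Cm_e\qquad\text{for all }e .
$$
The constant does not depend on $\mathcal Q_0$. A diagonal argument and Fatou's lemma give the same bound with $\mathcal Q$ in place of $\mathcal Q_0$.

By (\ref{count}), the vectors $(\Lambda_\pi(e))_e$, $\pi\in\mathcal A_Q$, lie in a space of dimension $N_Q\le e^{Ch_Q^2}$. By Carath\'eodory's theorem we may assume that $p_Q$ charges at most $N_Q+1$ paths, without changing the mean of these vectors. Discard the paths of probability less than $1/(2N_Q+2)$ and renormalise. This at most doubles the loads. The weights $\sigma_\pi=m_Qp_Q(\pi)$ now satisfy (\ref{P1}) and (\ref{P2}). \qed

\section{From Paths to Lipschitz Maps.}

In this section Lipschitz constants on sequence spaces refer to the supremum norm. We use twice the following observation. If vector valued functions are $L$-Lipschitz and at each point at most one of them is nonzero, then their sum is $2L$-Lipschitz.

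\subsection{Choosing a Path.}

\begin{lemma}\label{choice}
Let $q_1,q_2,\dots>0$ satisfy $\sum q_i=1$ and $\sum q_i^{1-\eta}<\infty$ for some $\eta\in(0,1)$. Then there is a Borel set $\Omega_0\subset\Omega$ of full measure, invariant under translation by bounded sequences, and there are $2$-Lipschitz functions $\xi_i$ on $\Omega_0$, such that each $\xi_i$ has law $\gamma_1$ and the sets $\{\Phi(\xi_i)<q_i\}$ are pairwise disjoint.
\end{lemma}

\proof We first find numbers $a_i$ such that $i$ maximises $\omega_j-a_j$ with probability $q_i$. For finitely many indices we use a standard variational argument (cf.\ \cite{AHA}). Let $q_i^N=q_i/(q_1+\dots+q_N)$. The function
$$
a\mapsto\int\max_{j\le N}(\omega_j-a_j)\,d\gamma+\sum_{j\le N}q^N_ja_j
$$
is $C^1$ and does not change when a constant is added to all $a_j$. It is at least $\sum_jq_j^N(a_j-\min a)$. So it has a minimum point $a^N$, and there the index $i$ is the maximiser with probability $q_i^N$. We normalise $a^N$ so that $\max_j(\omega_j-a_j^N)$ has median $0$. In particular $a_i^N\ge0$.

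The index $i$ is the maximiser if $\omega_i>a_i^N$ and $\omega_j\le a_j^N$ for all $j\ne i$. Hence $\Phi(-a_i^N)\le2q_i^N$. H\"older's inequality gives $\Phi(t-a)\le C_t\Phi(-a)^{1-\eta}$ for all real $a,t$. Therefore, with constants independent of $N$,
\begin{equation}\label{tail}
\sum_{k<j\le N}\gamma\{\omega_j-a_j^N>-t\}\le C_t\sum_{j>k}q_j^{1-\eta}.
\end{equation}
Take $t=0$, and $k$ so large that the right hand side is at most $\frac14$. The normalisation then shows that $\min_{j\le k}a_j^N$ is bounded in $N$. Moreover, for $j\neq i$ we have $q_i\le\gamma\{\omega_i-a_i^N>\omega_j-a_j^N\}$, which bounds $a_i^N-a_j^N$ from above by a constant depending only on $i$. Thus each $a_i^N$ is bounded in $N$, and along a subsequence $a_i^N\to a_i$ for all $i$.

The bound (\ref{tail}) persists in the limit. By the Borel--Cantelli lemma, the set $\Omega_0=\{\omega_j-a_j\to-\infty\}$ has full measure. On $\Omega_0$ put
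$$
Z_i=\max_{j\ne i}(\omega_j-a_j),\qquad D_i=\omega_i-a_i-Z_i,\qquad G_i(s)=\gamma\{D_i>s\}.
$$
By (\ref{tail}), the probability that some $j>k$ beats a given index $i$ tends to $0$ as $k\to\infty$, uniformly in $N$. Hence $G_i(0)=\lim q_i^N=q_i$.

The functions $D_i$ are $2$-Lipschitz, and the sets $\{D_i>0\}$ are disjoint. Since $Z_i$ is independent of $\omega_i$, we have $G_i(s)=\int\Phi(-a_i-s-Z_i)\,d\gamma$. As $I$ is concave,
$$
0<-G_i'(s)=\int I\big(\Phi(-a_i-s-Z_i)\big)\,d\gamma\le I(G_i(s)).
$$
So $\Phi^{-1}\circ G_i$ is decreasing and $1$-Lipschitz. The functions $\xi_i=\Phi^{-1}(G_i(D_i))$ have the required properties. \qed

\subsection{Filling a Cube.}

We let a point $z=(x,r)\in\R^n\times[0,1]$ represent the cube $x+r[0,1]^n$, and we write $z[u]=x+ru$ for $u\in[0,1]^n$. The point representing the closure of a cube $P$ is denoted by $z_P$. From now on $u$ is uniformly distributed on $[0,1]^n$ and independent of all other variables.

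\begin{lemma}\label{fill}
Let $P_0=[0,1]^n$, and let $g$ be a probability density on $P_0$ with $B^{-1}\le g\le B$. There is a map $\Theta(t_0,t_1,\dots)$ of variables $t_k\in[0,1]$, whose values represent subcubes of $P_0$ (possibly of side $0$), such that
\begin{itemize}
\item[(i)] the Lipschitz constant of $\Theta$ is bounded in terms of $n$ and $B$;
\item[(ii)] $\Theta=z_{P_0}$ when $t_0=0$;
\item[(iii)] if the $t_k$ are independent and uniform, then $\Theta[u]$ has density $g$.
\end{itemize}
\end{lemma}

\proof Generation $k$ consists of the $8^{kn}$ subcubes of $P_0$ of side $8^{-k}$, and $\hat P$ denotes the parent of $P$. Put $c_0=8^{-n}/(4B^2)$ and $\eta_k=2^{-k-2}c_0$. We shall choose numbers $p_P\ge c_0$ which add up to $1$ over the children of each cube. Given these, tile $[0,1]$ by intervals $\Delta_P$ of length $p_P$, one for each child.

Set $M_{P_0}=t_0$. For $P$ of generation $k\ge1$ define, with $\psi(t)=2t-t^2$,
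\begin{gather*}
\zeta_P=\frac{2}{p_P}\dist(t_k,\R\setminus\Delta_P),\qquad N_P=\psi\big(\min(M_{\hat P},\zeta_P)\big),\\
\theta_P=\min\Big(1,\frac{N_P}{\eta_k}\Big),\qquad M_P=\frac{(N_P-\eta_k)_+}{1-\eta_k}.
\end{gather*}
Finally let
$$
\Theta=z_{P_0}+\sum_{k\ge1}\ \sum_{P\text{ of generation }k}\theta_P\,(z_P-z_{\hat P}).
$$
Property (ii) is clear. We have $\Lip N_P\le2\max(\Lip M_{\hat P},2/c_0)$, and $\prod_k(1-\eta_k)>0$. By induction $\Lip N_P\le C2^k$, and so $\Lip\theta_P\le C4^k$, with $C=C(n,B)$. Within one generation the sets $\{\theta_P>0\}$ are disjoint, and $|z_P-z_{\hat P}|\le C8^{-k}$. This proves (i).

If $\theta_P>0$, then $\theta_{P'}=1$ for all ancestors $P'\neq P_0$ of $P$. Hence $\Theta$ represents a subcube of $P$ on the set $\{M_P>0\}$. On the set $\{0<N_P\le\eta_k\}$ it lies on the segment from $z_{\hat P}$ to $z_P$.

Let $w_P$ be the probability of $\{M_P>0\}$. The minimum of two independent uniform variables has distribution function $\psi$. By induction it follows that $N_P$ and $M_P$ are uniform on $[0,1]$ when conditioned to be positive, and that
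$$
w_P=w_{\hat P}\,p_P\,(1-\eta_k).
$$
The set $\{0<N_P\le\eta_k\}$ has probability $w_{\hat P}p_P\eta_k$. Conditionally on it, $\Theta$ is uniform on the segment. So the conditional law $\tau_P$ of $\Theta[u]$ does not depend on the numbers $p$. It is carried by $\hat P$ and has density at most $1/|P|$. Put $\nu_0=0$ and
$$
\nu_k=\nu_{k-1}+\sum_{P\text{ of generation }k}w_{\hat P}\,p_P\,\eta_k\,\tau_P .
$$
We now choose the $p_P$ inductively so that
\begin{equation}\label{exact}
w_P+\nu_k(P)=\int_Pg\,dx\qquad\text{for all $P$ of generation $k$.}
\end{equation}
This holds for $k=0$. Suppose that it holds up to generation $k-1$. In these generations $w_P\le B|P|$, so the density of $\nu_{k-1}$ is at most $8^nB\sum_j\eta_j\le1/(2B)$. Consequently, for the children $P$ of a fixed cube, the numbers
$$
b_P=\frac1{w_{\hat P}}\Big(\int_Pg\,dx-\nu_{k-1}(P)\Big)
$$
form a probability vector with $b_P\ge2c_0$. Condition (\ref{exact}) is the linear system
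$$
(1-\eta_k)\,p_P+\eta_k\sum_{P'}p_{P'}\,\tau_{P'}(P)=b_P ,
$$
where $P'$ runs over the same children. Its matrix preserves sums and differs from the identity by at most $2\eta_k$ in the operator norm of $\ell^1$. So there is a solution with $\sum p_P=1$ and $\|p-b\|_1\le4\eta_k\le c_0$. In particular $p_P\ge c_0$, as required.

The law of $\Theta[u]$ is the sum of $\nu_k$ and of measures of mass $w_P$ carried by the closed cubes $P$ of generation $k$. By (\ref{exact}), its integral against a continuous function differs from that of $g\,dx$ by at most the oscillation of the function on such cubes. Letting $k\to\infty$ we get (iii). \qed

\subsection{The Map.}

\noindent\textit{Proof of (a)$\Rightarrow$(c)}: Take the paths of Proposition \ref{paths}. For each path $\pi$ define a curve $z_\pi(s)$, $0\le s\le|\pi|$, which moves linearly from $z_Q$ to $z_{Q'}$ while $\pi$ crosses the edge $\{Q,Q'\}$. These curves are uniformly Lipschitz. On such an edge $z_\pi(s)$ represents a subcube of $Q^*$ of side at least $r_Q/2$.

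Let $\eps_1\in(0,\eps]$, and put $\lambda_\pi=\eps_1h_Q$ for $\pi\in\Pi_Q$. Define the measure
$$
\nu=\sum_\pi\sigma_\pi\int_0^{|\pi|}\lambda_\pi\,e^{\lambda_\pi(|\pi|-s)}\,\mathrm{Law}\big(z_\pi(s)[u]\big)\,ds .
$$
It will be the contribution of the points which stop on the way. By (\ref{P2}), an edge $e=\{Q,Q'\}$ contributes to $\nu$ a mass of at most $C\eps_1m_e$. This mass is spread over $Q^*$ with density at most $C\eps_1m_Q/r_Q^n$. By bounded overlap, $\nu\le C\eps_1\mu$. We take $\eps_1$ so small that $\nu\le\frac12\mu$.

For $\pi\in\Pi_Q$ put
$$
w_\pi=\sigma_\pi\frac{(\mu-\nu)(Q)}{m_Q},\qquad F_\pi(s)=w_\pi+\sigma_\pi\big(e^{\lambda_\pi(|\pi|-s)}-1\big),\qquad q_\pi=F_\pi(0).
$$
Then $\frac12\sigma_\pi\le w_\pi\le\sigma_\pi$, and $\sum_\pi q_\pi=(\mu-\nu)(\R^n)+\nu(\R^n)=1$. By (\ref{P1}) and (\ref{renyi}),
$$
\sum_\pi q_\pi^{1-\eta}\le C\sum_Qm_Q\,e^{C(\eps_1+\eta)h_Q^2}<\infty
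$$
if $\eps_1$ and $\eta$ are small. We fix them now, and let $\xi_\pi$ be the functions which Lemma \ref{choice} associates with the numbers $q_\pi$.

Define $s_\pi\in[0,|\pi|]$ by $F_\pi(s_\pi)=\Phi(\xi_\pi)$ when $w_\pi<\Phi(\xi_\pi)<q_\pi$. Put $s_\pi=0$ when $\Phi(\xi_\pi)\ge q_\pi$, and $s_\pi=|\pi|$ when $\Phi(\xi_\pi)\le w_\pi$. Put also
$$
M_\pi=\big(1-\Phi(\xi_\pi)/w_\pi\big)_+ .
$$
We have $-F_\pi'\ge\lambda_\pi F_\pi$. By (\ref{P1}) we also have $J(w_\pi)\le Ch_Qw_\pi$. Hence, as functions of $\xi_\pi$,
\begin{equation}\label{lip}
\Lip s_\pi\le\sup_{w_\pi\le a\le1}\frac{I(a)}{\lambda_\pi a}\le C,\qquad \Lip M_\pi\le\sup_{a\le w_\pi}\frac{I(a)}{w_\pi}\le Ch_Q .
\end{equation}

Let $\mu_Q$ be the normalised restriction of $\mu-\nu$ to $Q$. After rescaling to the unit cube its density lies between $B^{-1}$ and $B$, with $B$ independent of $Q$. Lemma \ref{fill}, rescaled to $Q$, gives a $Cr_Q$-Lipschitz map $\Theta_Q$ which equals $z_Q$ for $t_0=0$ and for which $\Theta_Q[u]$ has law $\mu_Q$.

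Split the coordinates of $\Omega$ into three groups. The first, infinite, group carries the functions $\xi_\pi$. By applying $\Phi$ to the other two we obtain independent uniform variables $t_1,t_2,\dots$ and the vector $u$. Define
$$
Z=z_o+\sum_Q\sum_{\pi\in\Pi_Q}\Big(z_\pi(s_\pi)-z_o+\Theta_Q(M_\pi,t_1,t_2,\dots)-z_Q\Big),\qquad T=Z[u].
$$
When the first group of coordinates lies outside $\Omega_0$ we put $T=0$.

The term with index $\pi$ vanishes outside the set $\{\Phi(\xi_\pi)<q_\pi\}$, and these sets are disjoint. By (\ref{lip}) and the bound $r_Qh_Q\le C$, the terms are uniformly Lipschitz. So $Z$ is Lipschitz. Since $u$ is bounded and the cube represented by $Z$ has side at most $1$, the map $T$ is Lipschitz too.

It remains to find the law of $T$. The sets $\{\Phi(\xi_\pi)<q_\pi\}$ have total probability $1$. On $\{w_\pi<\Phi(\xi_\pi)<q_\pi\}$ we have $Z=z_\pi(s_\pi)$, and $s_\pi$ is distributed there according to $-F_\pi'(s)\,ds$. Together these sets contribute the measure $\nu$. On $\{\Phi(\xi_\pi)<w_\pi\}$ we have $Z=\Theta_Q(M_\pi,t_1,t_2,\dots)$, and $M_\pi$ is conditionally uniform. So this set contributes $w_\pi\mu_Q$. The law of $T$ is therefore
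$$
\nu+\sum_Q(\mu-\nu)(Q)\,\mu_Q=\mu .
$$
This completes the proof of Theorem \ref{main}. \qed

\begin{corollary}\label{cor}
Among the measures of Theorem \ref{main}, the property of being a Lipschitz image of $\gamma$ is stable under bounded measurable perturbations of $U$. It holds whenever, outside some ball,
\begin{equation}\label{radial}
\nabla W(x)\cdot\frac x{|x|}\ge c\big(|x|+\sqrt{W_+(x)}\big).
\end{equation}
\end{corollary}

\remark This includes every bounded measurable perturbation of $\gamma_n$. It also includes potentials with deep wells such as $|x|^p+\vartheta|x|^{p-1}\cos|x|$, with $p\ge2$ and $\vartheta$ small, which were considered in \cite{HZ}.

\medskip
\proof A bounded perturbation changes only the constants in (\ref{U}). For the second claim we may thus take $U=W$, and argue as in \cite[Theorem 2.1]{HZ}. The field $X=x/\max(1,|x|)$ has length at most $1$ and divergence at most $n$. Integration by parts gives
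$$
\int|f|\,X\cdot\nabla W\,d\mu\le\int|\nabla f|\,d\mu+n\int|f|\,d\mu
$$
for compactly supported $f$. By (\ref{radial}) this implies (\ref{U}) for such $f$. A cutoff and Fatou's lemma remove the restriction on the support. \qed

\section{From Log-Sobolev Inequalities to Lipschitz Maps.}

\begin{theorem}\label{LS}
Let $d\mu=e^{-U}dx$ be a probability measure on $\R^n$, and assume one of the following.
\begin{itemize}
\item[(i)] $U=W+V$, where $V$ is bounded and measurable and $W$ is locally Lipschitz with $|\nabla W(x)|\le A(1+|x|)$.
\item[(ii)] $U:\R^n\to(-\infty,\infty]$, and $U+\frac K2|x|^2$ is convex for some $K>0$.
\end{itemize}
Then $\mu$ satisfies {\rm (LS)} if and only if it is a Lipschitz image of $\gamma$.
\end{theorem}

\remark Condition (i) follows from $|\nabla U|^2\le aU+b$. This is the hypothesis under which \cite[Theorem 4.4]{HZ} derives a quadratic U-bound from (LS). In case (ii) no growth condition is imposed.

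\medskip
\proof A Lipschitz image of $\gamma$ inherits (LS) from $\gamma$. Suppose conversely that (LS) holds.

\emph{Case (i).} Put $\varrho=1+|x|$. By Herbst's argument $\mu\,e^{\eps\varrho^2}<\infty$ for some $\eps>0$. As in \cite[Theorem 4.4]{HZ}, the relative entropy inequality and (LS) then give
\begin{equation}\label{U2}
\mu(f^2\varrho^2)\le C\mu|\nabla f|^2+C\mu f^2 .
\end{equation}
We now use the cubes of Section \ref{cubes} with $\mathsf r=c/\varrho$. The oscillation of $U$ on $Q^*$ is again bounded. For finite $E\subset\mathcal Q$, inserting (\ref{test}) in (\ref{U2}) gives
$$
\sum_{Q\in E}\frac{m_Q}{r_Q^2}\le C\sum_{e\in\partial E}\frac{m_e}{\ell_e^2}+C\sum_{Q\in E}m_Q .
$$
Let $f\ge0$ be Lipschitz with compact support, and let $\bar f_Q$ be its Lebesgue average over $Q$. Take $E=\{Q:\bar f_Q>t\}$ and integrate in $t>0$. For touching cubes, the $L^1$ Poincar\'e inequality on $Q^*$ gives
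$$
|\bar f_Q-\bar f_{Q'}|\le Cr_Q^{1-n}\int_{Q^*}|\nabla f|\,dx .
$$
Since the $Q^*$ have bounded overlap, we arrive at
$$
\mu(f\varrho^2)\le C\mu(|\nabla f|\varrho)+C\mu f .
$$
Replace $f$ by $f/\varrho$ and note that $\rho\le C\varrho$. This proves (\ref{U}), first for compactly supported $f$ and then, by a cutoff, in general. So Theorem \ref{main} applies.

\emph{Case (ii).} We reduce this to (i) by the heat flow map of \cite{KM}. Let $d\mu_t=e^{-U_t}dx$ be the convolution of $\mu$ with the centred Gaussian measure of covariance $t\,\mathrm{Id}$. It satisfies (LS), by tensorisation. We have
$$
\nabla^2U_t(x)=t^{-1}\mathrm{Id}-t^{-2}\Sigma_t(x),
$$
where $\Sigma_t(x)$ is the covariance matrix of the probability measure proportional to $e^{-|x-y|^2/2t}\mu(dy)$. For $t\le t_0=1/(2K)$ the Brascamp--Lieb inequality \cite{BrL} gives $\Sigma_t\le t(1-Kt)^{-1}\mathrm{Id}$. Hence
$$
-2K\,\mathrm{Id}\le\nabla^2U_t\le t^{-1}\mathrm{Id}.
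$$
By case (i), $\mu_{t_0}$ is a Lipschitz image of $\gamma$.

The flow of the time dependent field $\frac12\nabla U_t$ carries $\mu_s$ to $\mu_{t_0}$ for $0<s<t_0$. Its inverse $S_s$ is $e^{Kt_0}$-Lipschitz, by the lower bound on the Hessian. The measures $\mu_s$ are tight, so $S_s(0)$ is bounded. Along a sequence $s\to0$, the maps $S_s$ therefore converge locally uniformly to a Lipschitz map carrying $\mu_{t_0}$ to $\mu$. \qed

\begin{corollary}
If a probability measure $\mu$ on $\R^n$ satisfies {\rm (LS)}, then for every $t>0$ the measure $\mu_t$ is a Lipschitz image of $\gamma$.
\end{corollary}

\proof For any $\mu$, the function $U_t$ is bounded below and $\nabla^2U_t\le t^{-1}\mathrm{Id}$. Hence $|\nabla U_t|^2\le2t^{-1}(U_t-\inf U_t)$, and (i) holds for $\mu_t$. \qed

\section{Counterexamples in the Plane and on the Heisenberg Group.}

Both examples come from one obstruction: a Lipschitz map which sweeps out no area cannot spread its mass finely. The idea is suggested by the theorem of Wenger and Young \cite{WY} that Lipschitz maps into $H_1$ factor through trees. We give a quantitative argument which works on $\Omega$.

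An $L$-Lipschitz map $T=(T_1,T_2):\Omega\to\R^2$ belongs to the Gaussian Sobolev space $W^{1,2}(\gamma)$, and $|\nabla T_j|\le L$ \cite{Bog}. We write $\|\cdot\|_p$ for the norm of $L^p(\gamma)$, and use three standard facts. The first two follow from Gaussian isoperimetry and the co-area formula \cite{Le}. For $F\in W^{1,2}(\gamma)$ with median $m$,
\begin{gather}
\|F-m\|_1\le C\|\nabla F\|_1,\label{G1}\\
\|F\|_1\le\frac{C\|\nabla F\|_1}{\sqrt{\log(1/p)}}\qquad\text{if }\gamma\{F\ne0\}\le p\le\tfrac12 .\label{G2}
\end{gather}
The third is that for a smooth compactly supported $1$-form $\alpha$ on $\R^2$ there is $F\in W^{1,2}(\gamma)$ with
\begin{equation}\label{G3}
\|T^*\alpha-\nabla F\|_2\le\|T^*d\alpha\|_2 .
\end{equation}
For smooth cylindrical $T$ this is the spectral gap of the Gaussian Hodge Laplacian on forms \cite{Sh}. It extends to Lipschitz $T$ by approximation, since the range of $\nabla$ is closed.

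For $r>0$ and $0<\delta\le\frac1{20}$, we call \emph{holes} the squares $rk+[-\delta r,\delta r]^2$, $k\in\mathbb Z^2$.

\begin{lemma}\label{area}
There is an absolute constant $C$ with the following property. Let $T:\Omega\to\R^2$ be $L$-Lipschitz, $L\ge1$, with law $\mu$. Let $S$ be a square of side $s$ with $\mu(S)\le\frac12$, on which $\mu$ has density at most $B$. Let $\mathcal H$ be the part of $S$ covered by holes, and put
$$
\theta=\frac L{\delta r}\,\mu(\mathcal H)+\frac1{(\delta r)^2}\,\big\|1_{\mathcal H}(T)\,dT_1\wedge dT_2\big\|_2,\qquad \vartheta=\min(B,1)\,r^2 .
$$
If $r\le s/100$, $r\le(CL(1+B))^{-2}$ and $\theta\le\vartheta^2$, then the concentric square $\frac12S$ satisfies
$$
\mu(\tfrac12S)\sqrt{\log(1/r)}\le CLBs .
$$
\end{lemma}

\proof Take a smooth $b\ge0$ supported in $[-\delta,1+\delta]$, with $\sum_{j\in\mathbb Z}b(t-j)=1$ and $|b'|\le C/\delta$. Put $\psi_k(x)=b(x_1/r-k_1)\,b(x_2/r-k_2)$. Near a point outside the holes, at most two of the $\psi_k$ are nonzero. For $k\ne l$ with $\psi_k,\psi_l$ supported in $S$, define
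$$
\alpha=\alpha_{kl}=\psi_k\,d\psi_l-\psi_l\,d\psi_k,\qquad g=1+\psi_k\,\frac{e^{2\pi i\psi_l}-1}{1-\psi_l}.
$$
Both are smooth, and $g$ is bounded by an absolute constant. Both $\alpha$ and $g-1$ are supported in a set of area at most $C\delta r^2$. Moreover $|\alpha|+|dg|\le C/(\delta r)$ and $|d\alpha|\le C/(\delta r)^2$.

Near a point outside the holes, either $\alpha=0$ and $g=1$, or $\alpha=d\psi_l$ and $g=e^{2\pi i\psi_l}$. In both cases $d\alpha=0$ and $dg=2\pi ig\alpha$. So (\ref{G3}) gives a function $F=F_{kl}$, which we take with median $0$, such that
$$
\|T^*\alpha-\nabla F\|_1\le C\theta,\qquad \|\nabla F\|_1\le CLBr .
$$
For $v=g(T)e^{-2\pi iF}$ it follows that $\|\nabla v\|_1\le C\theta$. Consider the set
$$
G=\big\{g(T)=1,\ \ |v-\gamma(v)|\le\vartheta,\ \ |F|\le\tfrac14\big\}.
$$
By (\ref{G1}) and Markov's inequality, its complement has measure at most $CBr^2+C\theta/\vartheta+CLBr\le\sqrt r<\frac12$. Any two values of $e^{-2\pi iF}$ on $G$ differ by at most $2\vartheta$. Hence any two values of $F$ on $G$ differ by at most $\vartheta$. Since $0$ is a median, $|F|\le\vartheta$ on $G$. Applying (\ref{G2}) to $(|F|-\vartheta)_+$ we find
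\begin{equation}\label{small}
\|F_{kl}\|_1\le\frac{CLBr}{\sqrt{\log(1/r)}} .
\end{equation}

Now let $\phi=\sum_ka_k\psi_k$, where $a_k=(\dist(rk,\R^2\setminus S)-10r)_+$. Then $\phi$ is nonnegative, supported in $S$, and at least $s/8$ on $\frac12S$. Since $\sum_k\psi_k=1$,
$$
d\phi=\sum_{\{k,l\}}(a_l-a_k)\,\alpha_{kl}.
$$
This sum has at most $Cs^2/r^2$ nonzero terms, and their coefficients are at most $2r$ in absolute value. By (\ref{G1}), the function $\phi(T)-\sum(a_l-a_k)F_{kl}$ is within $Cs^2\theta/r$ of a constant in $L^1$. Together with (\ref{small}) this gives
$$
\inf_{m\in\R}\|\phi(T)-m\|_1\le\frac{CLBs^2}{\sqrt{\log(1/r)}} .
$$
As $\mu(S)\le\frac12$, zero is a median of $\phi(T)$. So the left hand side equals $\|\phi(T)\|_1\ge\frac s8\,\mu(\frac12S)$. \qed

\subsection{The Heisenberg Group.}

Let $H_1=\R^2\times\R$ carry the Carnot--Carath\'eodory distance $d$.

\begin{theorem}
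No probability measure on $H_1$ whose projection to $\R^2$ has a bounded density is a Lipschitz image of $\gamma$.
\end{theorem}

\remark This applies to the heat kernel measure and to $e^{-\beta d^p}dx/Z$. For $p\ge2$ all these measures satisfy U-bounds, (LS) and (GI) with the horizontal gradient \cite{HZ,IKZ}. So these inequalities cannot be obtained by transport from a Gaussian measure.

\medskip
\proof Let $(T_1,T_2,T_3):\Omega\to H_1$ be a Lipschitz map with such a law. On each finite dimensional slice $\omega+\R^k$ it is a locally Lipschitz map into $\R^3$ which sends lines to horizontal curves. Thus $2\,dT_3=\pm(T_1dT_2-T_2dT_1)$ almost everywhere on the slice, the sign depending on the convention for the group law. Taking the exterior derivative and using Fubini's theorem, we get $dT_1\wedge dT_2=0$ almost surely.

Let $\mu$ be the law of $(T_1,T_2)$. Choose a square $S$ with $\mu(S)\le\frac12$ and $\mu(\frac12S)>0$. For fixed $r$ we have $\mu(\mathcal H)=O(\delta^2)$, so $\theta\to0$ as $\delta\to0$. Hence Lemma \ref{area} applies for every small $r$, and letting $r\to0$ gives a contradiction. \qed

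\subsection{Sharpness of the Growth Condition.}

\begin{theorem}
Let $\chi:[0,\infty)\to[1,\infty)$ increase to infinity. There is a probability measure $e^{-U}dx$ on $\R^2$, with $U$ locally Lipschitz and $|\nabla U(x)|\le Ce^{\chi(|x|)|x|^2}$, which satisfies {\rm (GI)} but is not a Lipschitz image of $\gamma$.
\end{theorem}

\proof For large $j$ let $S_j$ be the square of side $1/j$ centred at $(2j,0)$. Put $r_j=e^{-\chi_jj^2}$, where $\chi_j=\frac12\min(\chi(j),j)$. For each $z\in r_j\mathbb Z^2$ within distance $r_j$ of $S_j$, set
$$
\Psi(x)=r_j^{-1}\big(1-4|x-z|/r_j\big)\qquad\text{on the disc }|x-z|<r_j/4 .
$$
Let $\Psi=0$ off these discs, and let $d\mu=e^{-\Psi}d\gamma_2/Z$. The bound on the gradient holds because $|\nabla\Psi|=4r_j^{-2}$ on the discs.

Suppose that $\mu$ is the law of an $L$-Lipschitz map, $L\ge1$. We use Lemma \ref{area} with $S=S_j$, $r=r_j$, $\delta=\frac1{20}$ and $B=Ce^{-2j^2}$. On the holes in $S_j$ we have $\Psi\ge1/(2r_j)$. Hence $\theta\le CL^2r_j^{-2}e^{-1/(4r_j)}$, and the hypotheses of the lemma hold for large $j$. Since $\mu(\frac12S_j)\ge cB/j^2$, the lemma gives $\sqrt{\chi_j}\le CL$. This is false for large $j$.

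It remains to prove (GI). Let $\|\cdot\|_{*,\mu}$ be the Orlicz norm associated with $t\sqrt{\log(e+t)}$. The norm of $1_E$ is comparable to $J(\mu(E))$. By the co-area inequality in one direction, and by approximation of indicators in the other, (GI) is equivalent to
\begin{equation}\label{orlicz}
\inf_{m\in\R}\|f-m\|_{*,\mu}\le C\mu|\nabla f|
\end{equation}
for bounded Lipschitz $f$.

Let $\tilde f$ equal $f$ off the discs. Extend it into each disc from the annulus $r_j/4<|x-z|<r_j/2$, by reflecting $f$ minus its mean over the annulus, cutting off, and adding the mean back. The annuli are disjoint, $\Psi$ vanishes on them, and $\log(d\gamma_2/dx)$ has bounded oscillation on each $S_j$ and the discs near it. The Poincar\'e inequality on an annulus is scale invariant, so $\gamma_2|\nabla\tilde f|\le C\mu|\nabla f|$. Since $\mu\le C\gamma_2$ and $\gamma_2$ satisfies (\ref{orlicz}),
$$
\inf_m\|\tilde f-m\|_{*,\mu}+\mu|\nabla\tilde f|\le C\mu|\nabla f| .
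$$
By the triangle inequality it now suffices to show that $\|f_0\|_{*,\mu}\le C$ whenever $f_0$ is Lipschitz, vanishes outside one disc, and $\mu|\nabla f_0|=1$.

Write $r=r_j$. On the disc, $d\mu$ is comparable to $Be^{-\Psi}dx$. In polar coordinates about its centre we have $\partial_\varrho(\varrho e^{-\Psi})\ge4r^{-2}\varrho e^{-\Psi}$. Integration by parts along the radii gives $\mu|f_0|\le Cr^2$. It follows that $B\int|\nabla(f_0e^{-\Psi})|\,dx\le C$. The Sobolev inequality in the plane then yields
$$
\mu f_0^2\le CB^{-1}e^{1/r}\le Ce^{2/r}.
$$
Treating separately the sets where $|f_0|\le e^{4/r}$ and where $|f_0|>e^{4/r}$, we obtain
$$
\int|f_0|\sqrt{\log(e+|f_0|)}\,d\mu\le Cr^{-1/2}\mu|f_0|+Ce^{-2/r}\mu f_0^2\le C .
$$
This proves (\ref{orlicz}). \qed

\section{Appendix: An Example with No Finite Dimensional Source.}

We use polar coordinates $(\varrho,\varphi)$ in the plane, and fix a small $c>0$. For each $j\ge1$ choose $2^j$ arcs of the circle, each made of five consecutive intervals of length $c4^{-j}$. Let $k_j$ be a Lipschitz function on the circle with values in $[0,1]$ and Lipschitz constant at most $C4^j$. We require it to vanish on the middle interval of each of these arcs, and to equal $1$ on the two outer ones. Since $\sum_j2^j4^{-j}<\infty$, all the arcs can be taken disjoint, and so can the supports of the $k_j$. Put
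$$
W=\frac{\varrho^2}2+\sum_{j\ge1}3j\,(\varrho-j)_+^2\,k_j(\varphi),\qquad d\mu=e^{-W}dx/Z .
$$
Condition (R) holds, since $|\nabla W|\le Ce^{C\varrho}$. Along each ray $W$ is convex and vanishes at the origin, so $W\le\varrho\,\partial_\varrho W$. As $\partial_\varrho W\ge\varrho$, this gives (\ref{radial}). By Corollary \ref{cor}, $\mu$ is a Lipschitz image of $\gamma$.

For each arc of level $j$ consider a product $f=f_1(\varrho)f_2(\varphi)$. Here $f_1$ is the tent function on $[j+1,j+1+1/j]$. The function $f_2$ equals $1$ on the three inner intervals of the arc and falls linearly to $0$ on the outer two. Where $f_1f_2'\ne0$, the density of $\mu$ is at most $e^{-3j}$ times its value on the middle interval at the same radius. Hence
$$
\mu|\nabla f|^2\le C\big(j^2+16^je^{-3j}\big)\mu f^2\le Cj^2\mu f^2 .
$$
These $2^j$ functions have disjoint supports.

Suppose that $\mu$ were the image of $\gamma_N$ under an $L$-Lipschitz map. Composing the functions with this map and using the min-max principle, as in \cite{Mi}, we would find $2^j$ eigenvalues of the Ornstein--Uhlenbeck operator on $\R^N$ below $CL^2j^2$. But there are only $O(j^{2N})$ of them. We have proved the following.

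\begin{proposition}
There is a measure on $\R^2$ which satisfies {\rm (R)} and the equivalent conditions of Theorem \ref{main}, but is not a Lipschitz image of $\gamma_N$ for any finite $N$.
\end{proposition}

\begin{thebibliography}{McM}
\bibitem[AHA]{AHA} F. Aurenhammer, F. Hoffmann, B. Aronov, Minkowski-type theorems and least-squares clustering, Algorithmica 20 (1998).
\bibitem[BL]{BL} D. Bakry, M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, Invent. Math. 123 (1996).
\bibitem[BH]{BH} S. Bobkov, C. Houdr\'e, Some connections between isoperimetric and Sobolev-type inequalities, Mem. Amer. Math. Soc. 129 (1997).
\bibitem[Bog]{Bog} V. Bogachev, Gaussian Measures, Amer. Math. Soc., 1998.
\bibitem[Bo]{Bo} C. Borell, The Brunn--Minkowski inequality in Gauss space, Invent. Math. 30 (1975).
\bibitem[BZ]{BZ} E. Bou Dagher, B. Zegarli\'nski, Coercive inequalities and U-bounds, arXiv:2105.01759.
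\bibitem[BrL]{BrL} H. Brascamp, E. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, J. Funct. Anal. 22 (1976).
\bibitem[BP]{BP} G. Brigati, F. Pedrotti, Heat flow, log-concavity, and Lipschitz transport maps, preprint (2024).
\bibitem[BK]{BK} D. Burago, B. Kleiner, Separated nets in Euclidean space and Jacobians of biLipschitz maps, Geom. Funct. Anal. 8 (1998).
\bibitem[Ca]{Ca} L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, Comm. Math. Phys. 214 (2000).
\bibitem[CFZ]{CFZ} M. Chatzakou, S. Federico, B. Zegarli\'nski, $q$-Poincar\'e inequalities on Carnot groups with filiform type Lie algebra, arXiv:2007.04689.
\bibitem[CFJ]{CFJ} M. Colombo, A. Figalli, Y. Jhaveri, Lipschitz changes of variables between perturbations of log-concave measures, Ann. Sc. Norm. Super. Pisa 17 (2017).
\bibitem[FMS]{FMS} M. Fathi, D. Mikulincer, Y. Shenfeld, Transportation onto log-Lipschitz perturbations, Calc. Var. Partial Differential Equations 63 (2024).
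\bibitem[HZ]{HZ} W. Hebisch, B. Zegarli\'nski, Coercive inequalities on metric measure spaces, J. Funct. Anal. 258 (2010); arXiv:0905.1713.
\bibitem[HS]{HS} R. Holley, D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, J. Stat. Phys. 46 (1987).
\bibitem[IKZ]{IKZ} J. Inglis, V. Kontis, B. Zegarli\'nski, From U-bounds to isoperimetry with applications to H-type groups, J. Funct. Anal. 260 (2011); arXiv:0912.0236.
\bibitem[Ka]{Ka} R. Kaufman, A singular map of a cube onto a square, J. Differential Geom. 14 (1979).
\bibitem[KM]{KM} Y.-H. Kim, E. Milman, A generalization of Caffarelli's contraction theorem via (reverse) heat flow, Math. Ann. 354 (2012).
\bibitem[Le]{Le} M. Ledoux, Isop\'erim\'etrie et in\'egalit\'es de Sobolev logarithmiques gaussiennes, C. R. Acad. Sci. Paris 306 (1988).
\bibitem[LR]{LR} T. Leighton, S. Rao, Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms, J. ACM 46 (1999).
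\bibitem[McM]{McM} C. McMullen, Lipschitz maps and nets in Euclidean space, Geom. Funct. Anal. 8 (1998).
\bibitem[MS]{MS} D. Mikulincer, Y. Shenfeld, The Brownian transport map, Probab. Theory Related Fields 190 (2024).
\bibitem[Mi]{Mi} E. Milman, Spectral estimates, contractions and hypercontractivity, J. Spectr. Theory 8 (2018).
\bibitem[Ne]{Ne} J. Neeman, Lipschitz changes of variables via heat flow, preprint (2022).
\bibitem[Sh]{Sh} I. Shigekawa, De Rham--Hodge--Kodaira's decomposition on an abstract Wiener space, J. Math. Kyoto Univ. 26 (1986).
\bibitem[WY]{WY} S. Wenger, R. Young, Lipschitz homotopy groups of the Heisenberg groups, Geom. Funct. Anal. 24 (2014).
\end{thebibliography}

\end{document}
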